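\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\ot{\otimes}
\def\Id{\mathrm{Id}}
\def\oh{\overline{h}}
\def\tn{\widetilde{\nabla}}
\def\lDelta{\overleftarrow{\Delta}}
\def\rDelta{\overrightarrow{\Delta}}
\def\Rack{\mathrm{R}}
\def\Quandle{\mathrm{Q}}
\def\Deg{\mathrm{D}}

\title{Recursive approach to rack cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Covez, Farinati, Lebed and Manchon that the rack cochains of a shelf form a dendriform algebra which is Zinbiel up to an explicit homotopy. The idea is to treat the first letter of a word as a coefficient. This defines the cup product and its commutativity homotopy by recursion. It also turns the dendriform axioms into associativity, and the Zinbiel property into commutativity, for the cup product with coefficients in the shelf itself. We recover their results on quandle cohomology and on bialgebra structures as well.
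\end{abstract}
\keywords{Rack cohomology, quandle cohomology, cup product, dendriform algebra, Zinbiel algebra, homotopy.}
\subjclass[2010]{20N02, 55N35, 16T10.}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{shelf} is a set with an operation that distributes over itself from the right, as conjugation does in a group. \emph{Racks} and \emph{quandles} are the shelves suited to knot theory \cite{J82,M82}. The \emph{rack cohomology} of R.~Fenn, C.~Rourke and B.~Sanderson \cite{FRS95} makes sense for every shelf. F.~Clauwens \cite{Cl} wrote down its \emph{cup product} and identified it with that of the rack space. S.~Covez split this product into two \emph{dendriform} halves by shuffle combinatorics \cite{C1}, and showed by acyclic models that in cohomology the halves are opposite to each other \cite{C2}. Thus rack cohomology is a \emph{Zinbiel algebra}, like Leibniz cohomology \cite{Loday}. Cup products for solutions to the Yang--Baxter equation are treated in \cite{FG,L16}.

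The fullest account is that of S.~Covez, M.~Farinati, V.~Lebed and D.~Manchon \cite{CFLM}, on which recent work such as \cite{Nosaka} relies. Their central theorem says that the rack cochains of positive degree form a d.g. dendriform algebra which is Zinbiel up to an explicit homotopy \cite[Theorem~28]{CFLM}. It rests on their construction of products and coproducts on rack complexes (Theorem~13 there) and of a homotopy for commutativity (Theorem~21), and it is applied to quandle cohomology (Theorem~34). They define a d.g. bialgebra by generators and relations, check that its operations respect the relations, find a normal form, and identify a quotient with the rack complex. They then verify two homotopies, and the compatibility of the half-coproducts with the differential, by separate computations.

\medskip
We prove these four theorems more directly, with the same operations and the same homotopies. A word of length $n+1$ with a coefficient in an $X$-set $S$ is a word of length $n$ with a coefficient in $S\times X$. The resulting \emph{shift} $J$ satisfies
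\[\partial J+J\partial=s-t,\]
where $s,t\colon S\times X\to S$ are the projection and the action. Letting $S$ vary, one can therefore define the coproduct and its homotopy by recursion on the rack complexes themselves, and prove each of their properties in a few lines (Theorem~\ref{T:cup}). When $S$ is a point we have $s=t$, and $J$ is an isomorphism of complexes up to sign. The Zinbiel theorem (Theorem~\ref{T:Zinbiel}) is then Theorem~\ref{T:cup} for $S=X$, read through this isomorphism. Its proof is complete at the end of Section~\ref{S:Z}, and uses no presentation, normal form, quotient, shuffles, acyclic models or topology.

The last two sections treat quandle cohomology (Theorem~\ref{T:Q}) and the bialgebra (Theorem~\ref{T:bialg}). The clause of \cite[Theorem~13]{CFLM} about finite shelves needs an adjustment on the cochain level (Remark~\ref{R:completion}), and a finiteness argument in cohomology. That argument is the only place where we use an outside result other than standard homological algebra.

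\medskip
Several ingredients are known. The shift for trivial coefficients is in \cite{FRS07} and \cite[Proposition~1]{Cl}. The closest precursor of our argument is Clauwens's Proposition~11, which expresses the cup product through this shift and yields a Rota--Baxter operator; that such operators produce dendriform algebras was observed by M.~Aguiar \cite{Aguiar}. The displayed identity is a version with coefficients of the rule $d(e_xb)=(1-x)b-e_xd(b)$ of \cite{CFLM}. Our recursions generate the cubical diagonal of J.-P.~Serre \cite{Serre} and the homotopy of \cite{L16,CFLM}; see \cite{KM} for higher cubical operations. The splitting in Section~\ref{S:Q} is due to R.A.~Litherland and S.~Nelson \cite{LiNe}. Our contribution is the proof, in which one recursion over all coefficients replaces the bialgebra, and the second homotopy is deduced from the first.

\section{Rack complexes and the shift}\label{S:shift}

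We work over a unital commutative ring $k$, for instance $\mathbb Z$. Koszul signs are in force: $(\varphi\ot\psi)(u\ot v)=(-1)^{|\psi||u|}\varphi u\ot\psi v$, the flip is $\tau(u\ot v)=(-1)^{|u||v|}v\ot u$, and commutativity is meant in the graded sense. For a homogeneous map $\varphi$ between complexes, put
\[\delta\varphi=\partial\varphi-(-1)^{|\varphi|}\varphi\partial.\]
One has $\delta(\varphi\psi)=(\delta\varphi)\psi+(-1)^{|\varphi|}\varphi(\delta\psi)$, and the same rule holds for $\varphi\ot\psi$.

Fix a \emph{shelf} $X$, that is, a set with an operation $(x,y)\mapsto x^y$ such that $(x^y)^z=(x^z)^{(y^z)}$. An \emph{$X$-set} is a set $S$ with a map $S\times X\to S$, $(a,x)\mapsto a^x$, such that
\begin{equation}\label{E:Xset}
(a^x)^y=(a^y)^{(x^y)}.
\end{equation}
A point and $X$ itself are examples. Let $C_n(X,S)$ be the free $k$-module on the symbols $(a;x_1\cdots x_n)$ with $a\in S$ and $x_i\in X$; for $n=0$ we simply write $a$. The differential is
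\[
\partial(a;x_1\cdots x_n)=\sum_{i=1}^n(-1)^{i-1}\big((a;x_1\cdots x_{i-1}x_{i+1}\cdots x_n)-(a^{x_i};x_1^{x_i}\cdots x_{i-1}^{x_i}x_{i+1}\cdots x_n)\big).
\]
The dual complex $C^\bullet(X,S)$ has differential $\partial^*f=(-1)^{|f|}f\partial$. These complexes compute the \emph{rack homology} $H^{\Rack}(X,S)$ and \emph{cohomology} $H_{\Rack}(X,S)$. When $S$ is a point, we omit $S$ and $a$. An equivariant map $S\to T$ induces a map $C_\bullet(X,S)\to C_\bullet(X,T)$ commuting with $\partial$, which we denote by the same letter.

Let $S'$ be the $X$-set $S\times X$ with the diagonal action. Define $s,t\colon S'\to S$ and the \emph{shift} $J\colon C_n(X,S')\to C_{n+1}(X,S)$ by
\[s(a,x)=a,\qquad t(a,x)=a^x,\qquad J\big((a,x);w\big)=(a;xw).\]

\begin{lem}\label{L:shift}
The maps $s$ and $t$ are equivariant, $J$ is bijective for each $n\geqslant0$, and
\begin{equation}\label{E:shift}
\delta J=\partial J+J\partial=s-t.
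\end{equation}
\end{lem}

\begin{proof}
The equivariance of $t$ is \eqref{E:Xset}; that of $s$ and the bijectivity of $J$ are clear. In the sum defining $\partial(a;xw)$, the term $i=1$ is $(a;w)-(a^x;w)$, and the other terms add up to $-J\partial((a,x);w)$.
\end{proof}

\begin{lem}\label{L:ind}
Suppose that for every $X$-set $S$ we have a linear map $F_S$ on $C_\bullet(X,S)$ which vanishes in degree~$0$, and a linear map $L_S$ with $F_SJ=L_SF_{S'}$. Then all the $F_S$ are zero.
\end{lem}

\begin{proof}
If they all vanish in degree $n$, then $F_S$ vanishes on $JC_n(X,S')=C_{n+1}(X,S)$.
\end{proof}

From now on we drop the subscripts and write such a relation as $FJ=LF$. For instance, \eqref{E:shift} gives $\partial^2J=J\partial^2$, which proves that $\partial^2=0$.

\section{The shift builds a commutative cup product}\label{S:cup}

By \eqref{E:shift}, $J$ is a homotopy between $s$ and $t$. There are two standard ways to make from it a homotopy between $s\ot s$ and $t\ot t$, namely
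\[\nabla=J\ot t+s\ot J\qquad\text{and}\qquad\tn=\tau\nabla\tau=t\ot J+J\ot s,\]
and $J\ot J$ is a homotopy between these two. Indeed, substituting $\delta J=s-t$ gives
\begin{equation}\label{E:square}
\delta\nabla=\delta\tn=s\ot s-t\ot t,\qquad\delta(J\ot J)=\nabla-\tn.
\end{equation}

Define maps $\Delta,h\colon C_\bullet(X,S)\to C_\bullet(X,S)^{\ot2}$, of degrees $0$ and $1$, for all $S$ at once, by the recursions
\begin{align}
\Delta(a)&=a\ot a,&\Delta J&=\nabla\Delta,\label{E:Delta}\\
h(a)&=0,&hJ&=(J\ot J)\Delta-\tn h.\label{E:h}
\end{align}
Define $\varepsilon\colon C_\bullet(X,S)\to k$ by $\varepsilon(a)=1$ and $\varepsilon J=0$; clearly $\varepsilon\partial=0$.

For an equivariant map $\varphi\colon S\to T$, the maps $\varphi$ and $\varphi\times\Id\colon S'\to T'$ intertwine $J$, $s$ and~$t$. So, by induction on the degree, $\Delta$ and $h$ are \emph{natural}:
\begin{equation}\label{E:nat}
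\Delta\varphi=(\varphi\ot\varphi)\Delta,\qquad h\varphi=(\varphi\ot\varphi)h.
\end{equation}
This applies in particular to $\varphi=s$ and $\varphi=t$.

\begin{prop}\label{P:coalg}
The map $\Delta$ is a coassociative chain map with counit $\varepsilon$, and $\delta h=\Delta-\tau\Delta$.
\end{prop}

\begin{proof}
All the identities are obvious in degree $0$. By Lemma~\ref{L:ind}, it suffices to check that the defect $F$ of each one satisfies a relation $FJ=LF$.

\emph{Chain map.} Apply $\delta$ to \eqref{E:Delta}:
\[(\delta\Delta)J+\Delta(s-t)=(s\ot s-t\ot t)\Delta-\nabla(\delta\Delta).\]
By naturality this reads $(\delta\Delta)J=-\nabla(\delta\Delta)$.

\emph{Coassociativity and counit.} By \eqref{E:Delta} and naturality, both $(\Delta\ot\Id)\Delta$ and $(\Id\ot\Delta)\Delta$ satisfy
\[FJ=(J\ot t\ot t+s\ot J\ot t+s\ot s\ot J)F.\]
Likewise $(\varepsilon\ot\Id)\Delta$, $(\Id\ot\varepsilon)\Delta$ and $\Id$ all satisfy $FJ=JF$.

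\emph{Homotopy.} Apply $\delta$ to $hJ+\tn h=(J\ot J)\Delta$, using \eqref{E:square} and $\delta\Delta=0$:
\[(\delta h)J-h(s-t)+(s\ot s-t\ot t)h-\tn(\delta h)=(\nabla-\tn)\Delta.\]
The two middle terms cancel by naturality, so $F=\delta h$ satisfies
\[FJ-\tn F=(\nabla-\tn)\Delta.\]
So does $F=\Delta-\tau\Delta$, because $\Delta J=\nabla\Delta$ and $\tau\Delta J=\tn\tau\Delta$. Their difference thus satisfies $FJ=\tn F$.
\end{proof}

The \emph{cup product} of two cochains is $f\smile g=(f\ot g)\Delta$. Transposing the proposition, and using the K\"unneth isomorphism for the last assertion, we obtain:

\begin{thm}\label{T:cup}
For any shelf $X$ and any $X$-set $S$, the complex $C_\bullet(X,S)$ is a d.g. coalgebra and $C^\bullet(X,S)$ is a d.g. algebra. The map $h$ induces a homotopy between $\smile$ and its opposite, so $H_{\Rack}(X,S)$ is an associative commutative algebra. If $k$ is a field, then $H^{\Rack}(X,S)$ is a coassociative cocommutative coalgebra.
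\end{thm}

\section{The shift turns commutativity into the Zinbiel relation}\label{S:Z}

Now take for $S$ a point. Then $S'=X$, and $s$ and $t$ are the same map $p$. Hence $\delta J=0$, the positive degree part $C_+(X)$ of $C_\bullet(X)$ is a subcomplex, and
\[J\colon C_\bullet(X,X)\longrightarrow C_+(X)\]
is a bijection anticommuting with $\partial$. We use it to carry $\Delta$ and $h$ from $C_\bullet(X,X)$ to $C_+(X)$:
\begin{equation}\label{E:halves}
\lDelta=(J\ot p)\Delta J^{-1},\qquad\rDelta=(p\ot J)\Delta J^{-1},\qquad\oh=-(p\ot J)hJ^{-1}.
\end{equation}
The first map takes values in $C_+(X)\ot C_\bullet(X)$, and the other two in $C_\bullet(X)\ot C_+(X)$.

\begin{prop}\label{P:dendri}
The maps $\lDelta$ and $\rDelta$ are chain maps whose sum is $\Delta$ on $C_+(X)$. They satisfy
\begin{align*}
(\lDelta\ot\Id)\lDelta&=(\Id\ot\Delta)\lDelta,\\
(\rDelta\ot\Id)\lDelta&=(\Id\ot\lDelta)\rDelta,\\
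(\Delta\ot\Id)\rDelta&=(\Id\ot\rDelta)\rDelta,
\end{align*}
and $\delta\oh=\rDelta-\tau\lDelta$.
\end{prop}

\begin{proof}
Both maps are composites of maps killed by $\delta$, and their sum is $\Delta$ by \eqref{E:Delta}. Write $\Delta^2=(\Delta\ot\Id)\Delta=(\Id\ot\Delta)\Delta$ on $C_\bullet(X,X)$. Since $\Delta p=(p\ot p)\Delta$, the two sides of the three relations are, respectively,
\[(J\ot p\ot p)\Delta^2J^{-1},\qquad(p\ot J\ot p)\Delta^2J^{-1},\qquad(p\ot p\ot J)\Delta^2J^{-1}.\]
Finally, $p\ot J$ is odd and equals $\tau(J\ot p)\tau$, so
\[\delta\oh=(p\ot J)(\delta h)J^{-1}=(p\ot J)(\Delta-\tau\Delta)J^{-1}=\rDelta-\tau\lDelta.\qedhere\]
\end{proof}

\begin{example}
The recursions give $\Delta(x;y)=(x;y)\ot x^y+x\ot(x;y)$ and $h(x;y)=(x;y)\ot(x;y)$ in $C_\bullet(X,X)^{\ot 2}$. Writing $1$ for the empty word, we get
\[\lDelta(xy)=xy\ot1+x\ot y,\qquad\rDelta(xy)=1\ot xy-y\ot x^y,\qquad\oh(xy)=y\ot xy.\]
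Both $\delta\oh$ and $\rDelta-\tau\lDelta$ send $xy$ to $y\ot(x-x^y)$.
\end{example}

Recall that two products $\prec$ and $\succ$ with sum $\smile$ form a \emph{dendriform} structure if
\[(f\prec g)\prec l=f\prec(g\smile l),\quad(f\succ g)\prec l=f\succ(g\prec l),\quad(f\smile g)\succ l=f\succ(g\succ l).\]
It is \emph{d.g.} if the differential is a derivation of both products, and \emph{Zinbiel} if $f\succ g=(-1)^{|f||g|}g\prec f$. For cochains of positive degree, put $f\prec g=(f\ot g)\lDelta$ and $f\succ g=(f\ot g)\rDelta$.

\begin{thm}\label{T:Zinbiel}
For any shelf $X$, the products $\prec$ and $\succ$ make $\bigoplus_{n\geqslant1}C^n(X)$ a d.g. dendriform algebra refining the cup product, and $\oh$ induces a homotopy between $\succ$ and the opposite of $\prec$. Consequently, rack cohomology in positive degrees is a Zinbiel algebra.
\end{thm}

\begin{proof}
This is the transpose of Proposition~\ref{P:dendri}. In particular,
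\[f\succ g-(-1)^{|f||g|}g\prec f=(f\ot g)(\partial\oh+\oh\partial).\]
For cocycles $f$ and $g$, the right side is the coboundary $(f\ot g)\oh\partial$.
\end{proof}

\section{The quandle part and the degenerate part}\label{S:Q}

To compare rack and quandle cohomology, we unwind the recursion for $\Delta$. Take a word $w=x_1\cdots x_n$ and a set $I\subseteq\{1,\ldots,n\}$ with complement $I^c$. Let $w_I$ be the subword in the positions~$I$. Let $w^I$ be obtained from $w_{I^c}$ by acting on each letter $x_j$ with the letters $x_i$, $i\in I$, $i>j$, in increasing order of $i$. Let $\epsilon(I)=\pm1$ according to the parity of the number of pairs $j<i$ with $j\in I^c$ and $i\in I$. In this notation,
\begin{equation}\label{E:d}
\partial w=\sum_{|I|=1}\epsilon(I)\,(w_{I^c}-w^I).
\end{equation}
Words act on $X$-sets letter by letter, from left to right.

\begin{lem}\label{L:formula}
For any $X$-set $S$, one has $\Delta(a;w)=\sum_I\epsilon(I)\,(a;w_I)\ot(a^{w_I};w^I)$. For trivial coefficients, $\lDelta$ collects the terms with $1\in I$, and $\rDelta$ those with $1\notin I$.
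\end{lem}

\begin{proof}
Use induction on the length. Under $J\ot t$ and $s\ot J$, the term of $\Delta((a,x);w)$ indexed by $I$ goes to
\[\epsilon(I)\,(a;xw_I)\ot((a^x)^{w_I};w^I)\qquad\text{and}\qquad(-1)^{|I|}\epsilon(I)\,(a;w_I)\ot(a^{w_I};x^{w_I}w^I).\]
These are the terms for $(a;xw)$ whose index set does, respectively does not, contain the first position.
\end{proof}

In particular, $\smile$ is the cup product of \cite{Cl}.

Regard $C^n(X)$ as the module of functions of $x_1,\ldots,x_n$. Let $C^n_{\Quandle}$ consist of the functions that vanish whenever $x_i=x_{i+1}$ for some $i$. Let $C^n_{\Deg}$ be spanned by the functions that are independent of at least one of $x_1,\ldots,x_{n-1}$. Thus $C^n_{\Deg}=0$ for $n\leqslant1$.

\begin{lem}\label{L:split}
One has $C^n(X)=C^n_{\Quandle}\oplus C^n_{\Deg}$.
\end{lem}

\begin{proof}
Let $n\geqslant2$. Extend $f\in C^n(X)$ multilinearly, and put
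\[(\Pi f)(x_1,\ldots,x_n)=f(x_1-x_2,\ldots,x_{n-1}-x_n,x_n).\]
Clearly $\Pi f\in C^n_{\Quandle}$, and $\Pi$ kills $C^n_{\Deg}$. Expanding, $\Pi f-f$ is a signed sum, over nonempty sets $T\subseteq\{1,\ldots,n-1\}$, of the functions obtained by feeding $x_{i+1}$ instead of $x_i$ into the slots $i\in T$ of $f$. Such a function is independent of $x_{\min T}$, so $\Pi f-f\in C^n_{\Deg}$. Also, the slots $\max T$ and $\max T+1$ receive the same letter, so $\Pi f=f$ for $f\in C^n_{\Quandle}$. Hence $\Pi$ is a projection with image $C^n_{\Quandle}$ and kernel $C^n_{\Deg}$.
\end{proof}

So $C^n_{\Deg}$ is the annihilator of the chains $(x_1-x_2)\cdots(x_{n-1}-x_n)x_n$, and this is the splitting used in \cite{LiNe,CFLM}. A shelf is a \emph{spindle} if $x^x=x$ for all $x$; quandles are examples.

\begin{prop}\label{P:Q}
If $g\in C_{\Deg}$, then $\partial^*g$, $f\prec g$ and $f\succ g$ lie in $C_{\Deg}$ for every cochain $f$ of positive degree. If $X$ is a spindle, then $C_{\Quandle}$ is closed under $\partial^*$ and $\smile$.
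\end{prop}

\begin{proof}
Suppose that $g$ is independent of its $r$th variable, with $r<|g|$. Take $I\subseteq\{1,\ldots,n\}$ with $|I^c|=|g|$, and let $j$ be the $r$th element of $I^c$; then $j<n$. The letter $x_j$ does not enter $w_I$, and it enters $w^I$ and $w_{I^c}$ only through their $r$th letters. So $f(w_I)$, $g(w^I)$ and $g(w_{I^c})$ are independent of $x_j$. By \eqref{E:d} and Lemma~\ref{L:formula}, the first claim follows term by term.

For the second claim, let $x_i=x_{i+1}$. If $I$ contains both $i$ and $i+1$, then $w_I$ has two equal adjacent letters. If it contains neither, then $w^I$ and $w_{I^c}$ do. The remaining sets are paired by the transposition of $i$ and $i+1$. Paired sets have opposite signs, and give the same words $w_I$, $w_{I^c}$ and, since $x_i^{x_{i+1}}=x_{i+1}$, the same word $w^I$. So $\partial^*g$ and $f\smile g$ vanish on $w$ whenever $f,g\in C_{\Quandle}$.
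\end{proof}

For a spindle, $C_{\Quandle}$ is the complex defining \emph{quandle cohomology} $H_{\Quandle}(X)$ \cite{CJKLS}, and $C_{\Deg}\cong C^\bullet(X)/C_{\Quandle}$ computes \emph{degenerate cohomology} $H_{\Deg}(X)$.

\begin{thm}\label{T:Q}
For any spindle $X$, one has $H_{\Rack}(X)=H_{\Quandle}(X)\oplus H_{\Deg}(X)$. The summand $H_{\Quandle}$ is a subalgebra for the cup product, and $H_{\Deg}$ is a two-sided ideal for both the cup product and the Zinbiel product. Hence $H_{\Quandle}\cong H_{\Rack}/H_{\Deg}$ inherits a Zinbiel product in positive degrees.
\end{thm}

\begin{proof}
Lemma~\ref{L:split} and Proposition~\ref{P:Q} give the decomposition and the subalgebra. They also show that $u\prec v$ and $u\succ v$ lie in $H_{\Deg}$ when $v$ does. By Theorem~\ref{T:Zinbiel}, so do $v\prec u=\pm u\succ v$ and $v\succ u=\pm u\prec v$.
\end{proof}

\section{Coefficients in the structure monoid}\label{S:M}

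The \emph{structure monoid} $M$ is generated by $X$, with the relations $xy=yx^y$. By \eqref{E:Xset}, $X$-sets are the same as right $M$-sets, and $M$ itself is one. Put $B=C_\bullet(X,M)$. For $m\in M$, any $X$-set $S$, and $a\in S$, set
\[(a;x_1\cdots x_n)\cdot(m;w)=(a^m;x_1^m\cdots x_n^m\,w).\]
This rule is visibly associative and unital. So $B$ is a graded algebra, and each $C_\bullet(X,S)$ is a right $B$-module. The maps $J$, $s$ and $t$ are right $B$-linear, and hence $\nabla$ is right $(B\ot B)$-linear.

\begin{prop}\label{P:mult}
For homogeneous $c\in C_\bullet(X,S)$ and $b\in B$, one has
\[\partial(cb)=(\partial c)b+(-1)^{|c|}c\,\partial b,\qquad\Delta(cb)=\Delta(c)\Delta(b).\]
\end{prop}

\begin{proof}
For $c=a\in S$, the map $b\mapsto ab$ is induced by the equivariant map $M\to S$, $m\mapsto a^m$, so both identities hold by naturality. Now fix $b$, and view the two defects as functions of $c$. By \eqref{E:shift}, \eqref{E:Delta} and the linearity just noted, the first satisfies $FJ=-JF$ and the second $FJ=\nabla F$. Apply Lemma~\ref{L:ind}.
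\end{proof}

Put $e_x=(1;x)\in B$, so that $(m;x_1\cdots x_n)=me_{x_1}\cdots e_{x_n}$ and $\partial e_x=1-x$.

\begin{thm}\label{T:bialg}
For any shelf $X$, the complex $B=C_\bullet(X,M)$ is a d.g. bialgebra. Dually, so is $B^*=C^\bullet(X,M)$, with a coproduct valued in the completed tensor product $(B\ot B)^*$. The homology $H^{\Rack}(X,M)$ is an associative algebra, and a bialgebra if $k$ is a field. If $k$ is a field and $X$ is finite, then $H_{\Rack}(X,M)$ is a bialgebra, with no completion needed.
\end{thm}

\begin{proof}
The counit is clearly multiplicative, so Propositions~\ref{P:coalg} and~\ref{P:mult} give the first assertion. The next two follow by transposition and by the K\"unneth isomorphism.

For the last one, it suffices to show that each $H^{\Rack}_n(X,M)$ is finite-dimensional, since cohomology is then the dual bialgebra. We use the following result: the structure algebra, over a field, of a finite left non-degenerate set-theoretic solution to the Yang--Baxter equation is left Noetherian \cite[Theorem~1]{CJKV}. For the solution $(x,y)\mapsto(y,x^y)$, this algebra is $kM$. Now $B$ is a complex of finitely generated left $kM$-modules, so each $H^{\Rack}_n(X,M)$ is finitely generated over $kM$. But $M$ acts on it trivially, as $\partial(e_xb)=b-xb$ for any cycle $b$.
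\end{proof}

\begin{rem}\label{R:completion}
The cochain bialgebra of \cite[Theorem~13]{CFLM} has to be read with a completion or a restriction on supports, because $B$ has infinite rank in each degree even for finite nonempty $X$. For example, if $X$ is a point, then $M=\mathbb N$. For $f$ the indicator function of the powers of~$2$, the matrix $(f(m+n))_{m,n}$ has infinite rank, so the coproduct of $f$ is not in $B^*\ot B^*$.

For finite $X$, one can avoid the completion by keeping only finitely supported cochains, at the cost of the unit. Indeed, in each degree these are the cochains supported on symbols $(m;w)$ with $m$ of bounded length. This length is additive under products, is not lowered by $\partial$, and is preserved in the first tensor factor of $\Delta$. So these cochains form a non-unital d.g. bialgebra in the ordinary sense.
\end{rem}

\begin{rem}
Our maps are those of \cite{CFLM}. The relations $xy=yx^y$ and $e_xy=ye_{x^y}$ hold in $B$ and reduce every monomial to a basis element, so they present $B$, as in that paper. The map $b\mapsto(m,x)b$ from $B$ to $C_\bullet(X,M')$, followed by $J$, $s$ or $t$, is left multiplication by $me_x$, $m$ or $mx$. By naturality, \eqref{E:Delta} and \eqref{E:h} therefore become
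\begin{align*}
\Delta(me_xb)&=(m\ot m)(e_x\ot x+1\ot e_x)\Delta(b),\\
h(me_xb)&=(m\ot m)\big((e_x\ot e_x)\Delta(b)-\tau\Delta(e_x)\,h(b)\big).
\end{align*}
These unwind to their coproduct and to the homotopy of their Lemma~19. After $M$ is collapsed to a point, \eqref{E:halves} gives the half-coproducts and the homotopy of their Propositions~26 and~27.
\end{rem}

\end{document}
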